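\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmoneprime}{Theorem 1$'$}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gcat}{\mathbf{U}}
\newcommand{\egcat}{\widetilde{\mathbf{U}}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\opshf}{\mathfrak{o}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\exedge}{{\updownarrow}}
\newcommand{\mydef}[1]{\textbf{#1}}
\newcommand{\pc}[1]{\langle #1 \rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\emb}{Emb}
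\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}

\title{Graphical maps, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hackney's description of maps in the graphical category for modular operads as pairs of functions, one on arcs and one on embeddings.
An embedding is determined by its vertices and its boundary.
A graphical map prescribes both by linear formulas, and an induction adding one edge at a time shows that the prescription can be realized.
The argument uses no factorization system, and it treats the nodeless loop together with all other graphs.
The directed version and the application to Segal presheaves are included.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many algebraic structures can be recognized among the presheaves on a category of shapes by means of a Segal condition.
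The shapes for categories are the finite nonempty linear orders, and those for operads are the rooted trees of Moerdijk and Weiss \cite{MW}.
For modular operads \cite{GK,JK} one takes connected graphs with loose ends.
These are the objects of the graphical category $\gcat$ of Hackney, Robertson and Yau \cite{HRY20a,HRY20b}.
The extended category $\egcat$ also contains the nodeless loop, a circle with no vertices.

A graphical map $G\to G'$ sends each arc of $G$ to an arc of $G'$, and each vertex of $G$ to an element of the set $\emb(G')$ of embeddings into $G'$.
Such maps are composed by graph substitution.
Following a related result for properads obtained with Chu \cite{CH}, Hackney found a description in which composition is just composition of functions \cite[Theorem 1]{Hac}.
Our purpose is to give a simpler proof of that result.

\begin{thmone}[Theorem~\ref{thm main}]
Let $G$ and $G'$ be connected graphs, either of which may be a nodeless loop.
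Graphical maps $G\to G'$ correspond bijectively to pairs of functions
\[
\varphi_0\colon A_G\to A_{G'}, \qquad \hat\varphi\colon\emb(G)\to\emb(G')
\]
such that $\varphi_0$ is involutive, the two functions respect boundaries, and $\hat\varphi$ preserves edges, unions and vertex disjointness.
Under this correspondence, maps are composed componentwise.
\end{thmone}

The difficulty lies in extending a graphical map from vertices to all embeddings.
The proof in \cite{Hac}, which is the only earlier one we know of, defines $\hat\varphi$ by the active-inert factorization system of \cite[Theorem 2.15]{HRY20a}.
It checks the axioms using further results of that paper on graph substitution and active maps.
The converse direction uses a lemma on deleting a vertex without disconnecting a graph.
The nodeless loop is dealt with afterwards, by listing all maps that involve it.

We instead write down what the vertices and the boundary of $\hat\varphi(h)$ have to be.
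At most one embedding has these invariants, so only existence is in question.
Every embedding grows from an edge or a star by two moves: grafting on a star, and closing up a pair of loose ends.
Each move in $G$ can be copied in $G'$, with one possible exception, and that exception is exactly what the `collapse' axiom for graphical maps excludes.
This one induction produces $\hat\varphi$ and shows that it preserves order.
The other axioms, and compatibility with composition, are then read off from the formulas.
The proof occupies Sections~\ref{sec moves} and~\ref{sec maps}, and takes only definitions from the literature.

Several ingredients have precedents, though we prove each of them here.
The two parts of Corollary~\ref{cor rigid} are forms of \cite[Proposition 1.25, Lemma 1.26]{HRY20a}.
The two moves are the composition and contraction of a modular operad \cite{GK}, and they correspond to the outer coface maps of \cite[Chapter 9]{HRY15}, where subgraphs are built from such maps.
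The vertex formula appears as \cite[Proposition 4.10]{Hac}, and is used there together with boundaries to show that $\hat\varphi$ is unique.
What is different here is that the formulas \emph{define} $\hat\varphi$, and the moves prove that it exists.

The directed counterpart \cite[Theorem 1$'$]{Hac} concerns the graphical category for wheeled properads \cite{HRY15,HRY18}.
It follows from Theorem 1 once the definitions are unwound.

\begin{thmoneprime}[Theorem~\ref{thm directed}]
Let $G$ and $G'$ be connected directed graphs, either of which may be a nodeless loop.
Wheeled properadic graphical maps $G\to G'$ correspond bijectively to pairs of functions $E_G\to E_{G'}$ and $\emb(G)\to\emb(G')$ which respect inputs and outputs, and of which the second preserves edges, unions and vertex disjointness.
Under this correspondence, maps are composed componentwise.
\end{thmoneprime}

For completeness we also prove the remaining headline result \cite[Theorem 2]{Hac}.
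Here we claim no new idea; the argument is a condensed form of the original one.

\begin{thmtwo}[Theorem~\ref{thm segal}]
Restriction and left Kan extension along the functor that forgets directions both take Segal presheaves to Segal presheaves.
\end{thmtwo}

\subsection*{Further directions}
The introduction of \cite{Hac} proposes similar categories of disconnected graphs, suited to props and their relatives.
Our proof suggests two properties to ask of a notion of embedding in that setting.
Embeddings should be determined by additive invariants, and their order should be generated by a few local moves.
We do not pursue this here.

\subsection*{Structure of the paper}
Section~\ref{sec prelim} collects definitions.
Section~\ref{sec moves} introduces the two moves, and Section~\ref{sec maps} proves Theorem 1.
A reader interested only in that theorem can stop there.
Sections~\ref{sec directed} and~\ref{sec segal} prove Theorems 1$'$ and 2.

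\section{Preliminaries}\label{sec prelim}

The definitions in this section are those of \cite{HRY20a} and \cite[\S1]{HRY20b}, based on the graphs of \cite{JK}.
For a finite set $X$, let $\NN X$ be the free commutative monoid on $X$.
We identify a subset of $X$ with the sum of its elements.
A function $X\to Y$ and its additive extension $\NN X\to\NN Y$ are given the same name.

\begin{definition}[Graphs]
A \mydef{graph} $G$ has a finite set $A_G$ of arcs with a fixpoint-free involution $\dagger$, a finite set $V_G$ of vertices, a subset $D_G\subseteq A_G$, and a function $t\colon D_G\to V_G$.
We write $\nb(v)=t^{-1}(v)$ for a vertex $v$, and $\nb(S)=t^{-1}(S)$ for a set of vertices $S$.
The \mydef{boundary} is $\eth(G)=A_G\setminus D_G$.
The set $E_G$ of \mydef{edges} is the set of $\dagger$-orbits, and an edge is \mydef{internal} if both its arcs lie in $D_G$.

All our graphs are \mydef{connected}, which means that one of the following holds.
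\begin{itemize}
\item There are no vertices and exactly two arcs. Such a graph is itself called an edge, and is written $\exedge$.
\item There is a vertex, every edge has an arc in $D_G$, and any two vertices are joined by a chain of internal edges.
\end{itemize}
We admit one further kind of graph.
A \mydef{nodeless loop} has no vertices and two arcs, like $\exedge$, but its boundary is declared to be empty.
\end{definition}

\begin{definition}[Embeddings]
An \mydef{embedding} $h\colon H\to G$ consists of an involutive function $A_H\to A_G$ and an injection $V_H\to V_G$, such that each $\nb(u)$ is mapped bijectively onto $\nb(h(u))$.
If $H$ is a nodeless loop, then $G$ is required to be one as well.

The set $\emb(G)$ consists of the embeddings into $G$, taken up to isomorphism of their domains.
We use the same letter for an embedding and its class.
We write $h\leq k$ if $h=kj$ for some embedding $j$.
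The \mydef{vertex set} and the \mydef{boundary} of $h$ are
\[
\varsigma(h)=h(V_H)\subseteq V_G, \qquad \eth(h)=\sum_{b\in\eth(H)}h(b)\in\NN A_G .
\]
\end{definition}

Embeddings need not be injective on arcs, since two loose ends of $H$ may meet in $G$.

\begin{example}\label{ex basic}
Each edge $\{a,a^\dagger\}$ of $G$ gives an element of $\emb(G)$ with domain $\exedge$ and boundary $a+a^\dagger$, which we again call an \mydef{edge}.
These are pairwise incomparable.
They are the only elements without vertices, unless $G$ is a nodeless loop.
In that case $\emb(G)$ consists of the single edge and the larger element $\id_G$, whose boundary is $0$.

A \mydef{star} is a graph with one vertex and no internal edges.
Each vertex $v$ of $G$ gives an embedding $\iota_v$ of a star, with $\varsigma(\iota_v)=v$ and $\eth(\iota_v)=\nb(v)^\dagger$.
\end{example}

\begin{definition}[Graphical maps]\label{def old}
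A \mydef{graphical map} $\varphi\colon G\to G'$ consists of an involutive function $\varphi_0\colon A_G\to A_{G'}$ and a function $\varphi_1\colon V_G\to\emb(G')$, subject to three conditions.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The sets $\varsigma(\varphi_1(v))$, for $v\in V_G$, are pairwise disjoint.
\item\label{G2} For every vertex $v$ we have $\eth(\varphi_1(v))=\varphi_0(\eth(\iota_v))$ in $\NN A_{G'}$.
\item\label{G3} If $\eth(G)$ is empty and no $\varphi_1(v)$ has a vertex, then $G'$ is a nodeless loop.
\end{enumerate}
These are the morphisms of $\egcat$, and $\gcat$ is the full subcategory obtained by omitting the nodeless loops.
\end{definition}

In \cite{HRY20a}, condition \ref{G2} is phrased as a bijection between two sets of arcs.
This is the same condition, because the boundary of an embedding has no repeated terms (Lemma~\ref{lem pieces}).
Condition \ref{G3} is stated there under the hypothesis that every $\varphi_1(v)$ is an edge, which is equivalent by Example~\ref{ex basic}.
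For maps in $\gcat$, it says that some $\varphi_1(v)$ is not an edge whenever $\eth(G)$ is empty.

\begin{remark}[Composition]\label{rem composition}
The composite of $\varphi\colon G\to G'$ and $\psi\colon G'\to G''$ is defined as follows \cite[Definition 1.7]{HRY20b}.
On arcs it is $\psi_0\varphi_0$.
Given $v\in V_G$, let $K$ be the domain of $\varphi_1(v)$, and replace each vertex $w$ of $K$ by the domain $H_w$ of $\psi_1(w)$, gluing along the bijections from \ref{G2}.
Then $(\psi\varphi)_1(v)$ is the induced map $K\{H_w\}\to G''$.
The vertices of $K\{H_w\}$ are those of the graphs $H_w$.
Its boundary is that of $K$, which is carried to $G''$ through $\psi_0$.
Thus
\begin{equation}\label{eq composite}
\varsigma\bigl((\psi\varphi)_1(v)\bigr)=\sum_{w\in\varsigma(\varphi_1(v))}\varsigma(\psi_1(w)),
\qquad
\eth\bigl((\psi\varphi)_1(v)\bigr)=\psi_0\bigl(\eth(\varphi_1(v))\bigr).
\end{equation}
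We need this only in order to compare the two composition laws at the very end.
The existence of an embedding with these invariants will be proved independently.
\end{remark}

\section{Grafting and closing embeddings}\label{sec moves}

Fix a graph $G$.
An embedding into $G$ is obtained by choosing some vertices and deciding which of the edges between them to leave uncut.
We first make this precise, and then use it to generate the order on $\emb(G)$ by two moves.

\begin{definition}
A \mydef{piece} of $G$ is a pair $\pc{S,I}$, where $S\subseteq V_G$ is nonempty, $I\subseteq\nb(S)$ is closed under $\dagger$, and any two vertices of $S$ are joined by a chain of edges contained in $I$.
\end{definition}

\begin{lemma}\label{lem pieces}
The elements of $\emb(G)$ having a vertex correspond bijectively to the pieces of $G$.
Under this correspondence:
\begin{enumerate}
\item $\varsigma\pc{S,I}=S$ and $\eth\pc{S,I}=(\nb(S)\setminus I)^\dagger$;
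\item $\pc{S,I}\leq\pc{T,J}$ if and only if $S\subseteq T$ and $I\subseteq J$;
\item an edge lies below $\pc{T,J}$ if and only if one of its arcs is in $\nb(T)$.
\end{enumerate}
In particular, $\emb(G)$ is a finite poset.
\end{lemma}

\begin{proof}
Given a piece, form a graph with $V=S$ and $D=\nb(S)$.
Keep the involution of $G$ on $I$, and pair each $d\in\nb(S)\setminus I$ with a new boundary arc $d^*$.
The inclusions, together with $d^*\mapsto d^\dagger$, embed this graph in $G$.
We call this embedding the model of the piece.
It satisfies (1), so it determines the piece.

Conversely, let $h\colon H\to G$ have a vertex.
It identifies $V_H$ with a set $S\subseteq V_G$, and $D_H$ with $\nb(S)$.
Let $I\subseteq\nb(S)$ correspond to the arcs of the internal edges of $H$.
Since $H$ is connected, $\pc{S,I}$ is a piece, and the involution of $H$ matches $\eth(H)$ bijectively with $\nb(S)\setminus I$.
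So $h$ is isomorphic to the model of $\pc{S,I}$.

Embeddings preserve internal edges, which gives `only if' in (2).
For `if', extend the inclusions $S\subseteq T$ and $\nb(S)\subseteq\nb(T)$ to an embedding of models over $G$, by sending $d^*$ to the partner of $d$ in the larger model.
Finally, an edge lies below an embedding exactly when it is the image of an edge of the domain.
This gives (3).
\end{proof}

\begin{corollary}\label{cor rigid}
Let $h\in\emb(G)$.
\begin{enumerate}
\item The element $h$ is determined by $\varsigma(h)$ and $\eth(h)$.
\item If $\eth(h)=0$, then $\varsigma(h)=V_G$ and $\eth(G)$ is empty.
\end{enumerate}
\end{corollary}

\begin{proof}
For elements without vertices, see Example~\ref{ex basic}.
If $h=\pc{S,I}$, then $I=\nb(S)\setminus\eth(h)^\dagger$, which proves (1).
If moreover $\eth(h)=0$, then $\nb(S)=I$ is closed under $\dagger$.
Connectedness of $G$ then forces $S=V_G$ and $\nb(S)=A_G$.
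\end{proof}

The next notions come from \cite[Definitions 3.1 and 4.1]{Hac}.

\begin{definition}
Let $h,k,\ell\in\emb(G)$.
We call $\ell$ a \mydef{union} of $h$ and $k$ if $h\leq\ell$, $k\leq\ell$ and $\varsigma(\ell)=\varsigma(h)\cup\varsigma(k)$.
We call $h$ and $k$ \mydef{vertex disjoint} if $\varsigma(h)\cap\varsigma(k)$ is empty.
\end{definition}

Unions are not unique in general, but by Corollary~\ref{cor rigid} a union with a prescribed boundary is unique.
We need two kinds.

\begin{lemma}\label{lem moves}
Let $h,k\in\emb(G)$ and $a\in\eth(h)$.
\begin{enumerate}
\item \emph{(Grafting.)} Suppose that $h$ and $k$ are vertex disjoint and $a^\dagger\in\eth(k)$.
Then there is a union $h\circ_a k$ of $h$ and $k$ with boundary $\eth(h)+\eth(k)-a-a^\dagger$.
\item \emph{(Closing.)} Suppose that $a^\dagger\in\eth(h)$, and that $h$ has a vertex or $G$ is a nodeless loop.
Then there is a union $\xi_a h$ of $h$ with itself with boundary $\eth(h)-a-a^\dagger$.
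\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h$ is an edge, then it is $\{a,a^\dagger\}$ and lies below $k$, so we take $k$.
Symmetrically, if $k$ is an edge we take $h$.
Otherwise $h=\pc{S,I}$ and $k=\pc{T,J}$, with $a^\dagger\in\nb(S)\setminus I$ and $a\in\nb(T)\setminus J$, and we take $\pc{S\cup T,\ I\cup J\cup\{a,a^\dagger\}}$.

(2) If $h=\pc{S,I}$, then $a,a^\dagger\in\nb(S)\setminus I$, and we take $\pc{S,\ I\cup\{a,a^\dagger\}}$.
If $G$ is a nodeless loop, then $h$ is its edge, and we take $\id_G$.

In each case the required properties follow from Lemma~\ref{lem pieces} or Example~\ref{ex basic}.
\end{proof}

A \mydef{step} is a passage from $h$ to an element of the form $h\circ_a\iota_v$ or $\xi_a h$.

\begin{lemma}\label{lem steps}
If $h\leq k$, then $k$ is reached from $h$ by finitely many steps.
In particular, every element of $\emb(G)$ is reached from an edge or from some $\iota_v$ by finitely many steps.
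\end{lemma}

\begin{proof}
As $\emb(G)$ is finite, it suffices to find, for $h<k$, a step from $h$ to some $\ell$ with $h<\ell\leq k$.
If $k$ has no vertex, then $G$ is a nodeless loop and $k=\xi_a h$.
So let $k=\pc{T,J}$.
If $h$ is an edge, then it has an arc $a\in\nb(v)$ with $v\in T$, and we take $\ell=h\circ_a\iota_v=\iota_v$.

If $h=\pc{S,I}$, choose $a\in J\setminus I$ with $t(a^\dagger)\in S$.
When $S=T$, any element of $J\setminus I$ will do.
When $S\neq T$, some edge in $J$ joins $S$ to $T\setminus S$, and that edge is not in $I$.
Put $v=t(a)$ and $\ell=\pc{S\cup\{v\},\ I\cup\{a,a^\dagger\}}$.
This is $\xi_a h$ if $v\in S$, and $h\circ_a\iota_v$ if $v\notin S$.

For the last sentence, an element with a vertex $v$ lies above $\iota_v=\pc{\{v\},\varnothing}$, and an element without vertices lies above an edge.
\end{proof}

\section{The two descriptions of graphical maps}\label{sec maps}

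We can now state the conditions in Theorem 1 precisely, following \cite[Definition 4.2]{Hac}.
Nodeless loops are allowed throughout.

\begin{definition}\label{def new}
A \mydef{new graph map} $G\to G'$ consists of an involutive function $\varphi_0\colon A_G\to A_{G'}$ and a function $\hat\varphi\colon\emb(G)\to\emb(G')$, subject to four conditions.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $h$ is an edge, then so is $\hat\varphi(h)$.
\item\label{N2} If $\ell$ is a union of $h$ and $k$, then $\hat\varphi(\ell)$ is a union of $\hat\varphi(h)$ and $\hat\varphi(k)$.
\item\label{N3} If $h$ and $k$ are vertex disjoint, then so are $\hat\varphi(h)$ and $\hat\varphi(k)$.
\item\label{N4} For every $h$ we have $\eth(\hat\varphi(h))=\varphi_0(\eth(h))$ in $\NN A_{G'}$.
\end{enumerate}
\end{definition}

Each condition is stable under componentwise composition, so new graph maps form a category.
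The link with Definition~\ref{def old} is the following notion.

\begin{definition}
Let $\varphi\colon G\to G'$ be a graphical map and $h\in\emb(G)$.
A \mydef{pushforward} of $h$ along $\varphi$ is an element $h'\in\emb(G')$ with
\begin{equation}\label{eq push}
\varsigma(h')=\sum_{v\in\varsigma(h)}\varsigma(\varphi_1(v)),
\qquad
\eth(h')=\varphi_0(\eth(h)).
\end{equation}
\end{definition}

By \ref{G1}, the sum in \eqref{eq push} is a disjoint union of sets.
By Corollary~\ref{cor rigid}(1), $h$ has at most one pushforward.

\subsection{From new graph maps to graphical maps}

\begin{proposition}\label{prop new to old}
Let $(\varphi_0,\hat\varphi)\colon G\to G'$ be a new graph map, and put $\varphi_1(v)=\hat\varphi(\iota_v)$.
Then $(\varphi_0,\varphi_1)$ is a graphical map, and $\hat\varphi(h)$ is the pushforward of $h$ along it for every $h\in\emb(G)$.
\end{proposition}

\begin{proof}
Conditions \ref{G1} and \ref{G2} are \ref{N3} and \ref{N4} applied to the elements $\iota_v$.
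Consider the equation
\[
\varsigma(\hat\varphi(h))=\bigcup_{v\in\varsigma(h)}\varsigma(\varphi_1(v)).
\]
It holds for edges by \ref{N1}, and for each $\iota_v$ by definition.
If it holds for two elements, then by \ref{N2} it holds for any union of them.
A step from $h$ leads to a union of $h$ with some $\iota_v$ or with itself, so by Lemma~\ref{lem steps} the equation holds for all $h$.
With \ref{G1} and \ref{N4}, this gives \eqref{eq push} for $h'=\hat\varphi(h)$.

Under the hypotheses of \ref{G3}, these formulas show that $\hat\varphi(\id_G)$ has no vertices and no boundary.
Hence $G'$ is a nodeless loop, by Example~\ref{ex basic}.
\end{proof}

\subsection{From graphical maps to new graph maps}

\begin{proposition}\label{prop old to new}
Let $\varphi\colon G\to G'$ be a graphical map.
Then every $h\in\emb(G)$ has a pushforward $\hat\varphi(h)$.
The pair $(\varphi_0,\hat\varphi)$ is a new graph map, and $\hat\varphi(\iota_v)=\varphi_1(v)$ for every vertex $v$.
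\end{proposition}

\begin{proof}
The pushforward of an edge $\{a,a^\dagger\}$ is the edge $\{\varphi_0(a),\varphi_0(a)^\dagger\}$.
The pushforward of $\iota_v$ is $\varphi_1(v)$, by \ref{G2}.
Now suppose that $h$ has a pushforward $h'$, and that $\ell$ is obtained from $h$ by a step at the arc $a$.
We claim that $\ell$ has a pushforward $\ell'\geq h'$.
Put $b=\varphi_0(a)$, so that $b\in\eth(h')$.

\emph{Grafting: $\ell=h\circ_a\iota_v$.}
As $v\notin\varsigma(h)$, the elements $h'$ and $\varphi_1(v)$ are vertex disjoint by \ref{G1}.
As $a^\dagger\in\eth(\iota_v)$, we have $b^\dagger\in\eth(\varphi_1(v))$ by \ref{G2}.
So we may form $\ell'=h'\circ_b\varphi_1(v)$.
Its vertex set is $\varsigma(h')+\varsigma(\varphi_1(v))$, and its boundary is
\[
\eth(h')+\eth(\varphi_1(v))-b-b^\dagger=\varphi_0\bigl(\eth(h)+\eth(\iota_v)-a-a^\dagger\bigr)=\varphi_0(\eth(\ell)),
\]
as required.

\emph{Closing: $\ell=\xi_a h$.}
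Here $b^\dagger\in\eth(h')$ as well.
If $\ell'=\xi_b h'$ is defined, then it has vertex set $\varsigma(h')$ and boundary $\eth(h')-b-b^\dagger=\varphi_0(\eth(\ell))$, as required.
It is defined if $h'$ has a vertex, so suppose that $h'$ has none.
Then $h'$ is an edge.
Hence $\eth(h)$ has just two terms, and $\eth(\ell)=0$.
By Corollary~\ref{cor rigid}(2), $\eth(G)$ is empty and $\varsigma(h)=\varsigma(\ell)=V_G$.
Since $\varsigma(h')$ is empty, \eqref{eq push} shows that no $\varphi_1(v)$ has a vertex.
By \ref{G3}, $G'$ is a nodeless loop, and so $\xi_b h'$ is defined in this case too.

This proves the claim.
By Lemma~\ref{lem steps}, the function $\hat\varphi$ is defined everywhere and preserves order.
Conditions \ref{N1} and \ref{N4} hold by construction.
The set $\varsigma(\hat\varphi(h))$ is the union of the pairwise disjoint sets $\varsigma(\varphi_1(v))$ for $v\in\varsigma(h)$.
This gives \ref{N3} and, together with preservation of order, \ref{N2}.
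\end{proof}

\begin{theorem}\label{thm main}
For any graphs $G$ and $G'$, the constructions of Propositions~\ref{prop new to old} and~\ref{prop old to new} are inverse bijections between new graph maps $G\to G'$ and graphical maps $G\to G'$.
They give an isomorphism between $\egcat$ and the category of graphs and new graph maps, and likewise for $\gcat$ when nodeless loops are omitted.
\end{theorem}

\begin{proof}
Neither construction changes $\varphi_0$.
Starting from a graphical map we recover $\varphi_1$, since $\hat\varphi(\iota_v)=\varphi_1(v)$.
Starting from a new graph map we recover $\hat\varphi$, since $\hat\varphi(h)$ is the unique pushforward of $h$.

The identity graphical map sends $v$ to $\iota_v$, so identities correspond.
For a composite, \eqref{eq composite} says that $(\psi\varphi)_1(v)$ is the pushforward of $\varphi_1(v)$ along $\psi$.
Therefore
\[
(\psi\varphi)_1(v)=\hat\psi(\varphi_1(v))=\hat\psi\hat\varphi(\iota_v),
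\]
and $\psi\varphi$ corresponds to the new graph map $(\psi_0\varphi_0,\hat\psi\hat\varphi)$.
\end{proof}

\begin{remark}
Nothing above assumed that composites of graphical maps are again graphical maps, or that composition is associative.
One could take \eqref{eq composite} as the definition of composition and obtain both facts from the proof, without mentioning graph substitution.
\end{remark}

\section{Directed graphs and wheeled properads}\label{sec directed}

An \mydef{orientation} of $G$ is a function $x\colon A_G\to\{+1,-1\}$ with $x(a^\dagger)=-x(a)$.
Orientations pull back along $\varphi_0$, so they form a presheaf $\opshf$ on $\egcat$ and on $\gcat$.
A \mydef{directed graph} is a graph with an orientation.
Thus the category of elements $\egcat_{/\opshf}$ consists of directed graphs and orientation-preserving graphical maps.
An embedding into a directed graph inherits an orientation, so directions do not affect $\emb(G)$.
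For $h\in\emb(G)$, let $\inp(h),\out(h)\in\NN E_G$ be the sums of the edges underlying the positive and the negative terms of $\eth(h)$, respectively.

We recall the wheeled properadic graphical category in this language.
As in \cite[Remark 5.14]{Hac}, we omit the auxiliary orderings that graphs carry in \cite{HRY15}, which changes the category only up to equivalence.
A \mydef{decoration} $K\to G'$ of a directed graph $K$ consists of an involutive, orientation-preserving function on arcs and a function on vertices, which together map neighborhoods bijectively to neighborhoods.
The wheeled properad $F(G')$ generated by $G'$ has colors $E_{G'}$.
Its operations are the isomorphism classes of decorated graphs with ordered inputs and outputs.
We use the following from \cite{HRY15}.
\begin{itemize}
\item A map $f\colon F(G)\to F(G')$ amounts to a function $E_G\to E_{G'}$ and, for each $v\in V_G$, a decorated graph $K_v\to G'$ whose inputs and outputs are matched with those of $v$, compatibly with the function on edges (Lemma 9.23).
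Maps compose by substitution, as in Remark~\ref{rem composition}.
\item The map $f$ is \mydef{graphical} if its image, the decoration $G\{K_v\}\to G'$, is a subgraph (Definitions 9.55 and 9.59).
\item A decoration $K\to G'$ is a \mydef{subgraph} exactly when it has the form $K\to P\{K\}\cong G'$, where $K$ is substituted into one vertex of a connected directed graph $P$ (Theorem 9.52).
\end{itemize}
Following \cite[\S2]{HRY18}, let $\mathcal A$ be the category of directed graphs and these graphical maps, and let $\mathcal B$ be the full subcategory omitting nodeless loops.

The graph $P$ constructed in the next proof is the graph complement of \cite[Lemma 5.19]{Hac}.

\begin{lemma}\label{lem subgraph}
A decoration is a subgraph if and only if it is an embedding.
\end{lemma}

\begin{proof}
The map $K\to P\{K\}$ is injective on vertices.
If $K$ is a nodeless loop, then the vertex it replaces has empty neighborhood, so $P$ is an isolated vertex and $P\{K\}=K$.
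Thus subgraphs are embeddings.

Conversely, given a piece $\pc{S,I}$ of $G'$, form $P$ from $G'$ by deleting the edges in $I$ and merging $S$ into one vertex.
That vertex has neighborhood $\nb(S)\setminus I$, and substituting the model of $\pc{S,I}$ into it undoes both changes.
Given an edge of $G'$, form $P$ by subdividing it with a new vertex.
Given the identity of a nodeless loop, let $P$ be an isolated vertex.
\end{proof}

\begin{theorem}\label{thm directed}
We have $\mathcal A\cong\egcat_{/\opshf}$ and $\mathcal B\cong\gcat_{/\opshf}$.
Maps $G\to G'$ in these categories correspond bijectively to pairs $\bar\varphi_0\colon E_G\to E_{G'}$ and $\hat\varphi\colon\emb(G)\to\emb(G')$ satisfying \ref{N1}, \ref{N2}, \ref{N3} and
\[
\inp(\hat\varphi(h))=\bar\varphi_0(\inp(h)),\qquad \out(\hat\varphi(h))=\bar\varphi_0(\out(h))
\]
for all $h\in\emb(G)$.
Composition is componentwise.
\end{theorem}

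\begin{proof}
Each edge has one positive and one negative arc.
So functions $\bar\varphi_0\colon E_G\to E_{G'}$ correspond to involutive, orientation-preserving functions $\varphi_0\colon A_G\to A_{G'}$.

Let $f\colon F(G)\to F(G')$ be given by $\varphi_0$ and decorations $K_v\to G'$.
The graph $G\{K_v\}$ has vertex set $\coprod_v V_{K_v}$ and the same boundary as $G$.
It is therefore a nodeless loop exactly when $\eth(G)$ is empty and no $K_v$ has a vertex.
By Lemma~\ref{lem subgraph}, $f$ is graphical if and only if
\begin{enumerate}[label=(\alph*)]
\item the maps $V_{K_v}\to V_{G'}$ are injective and have disjoint images, and
\item $G'$ is a nodeless loop whenever $\eth(G)$ is empty and no $K_v$ has a vertex.
\end{enumerate}
If some $K_v$ is a nodeless loop, then $G$ is the isolated vertex $v$, and (b) makes $G'$ a nodeless loop.
Hence (a) and (b) say precisely that the $K_v\to G'$ are embeddings satisfying \ref{G1} and \ref{G3}.
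Embeddings are injective on boundaries, so the matching of inputs and outputs at $v$ is unique if it exists.
Its existence is \ref{G2}.
Thus $\mathcal A$ and $\egcat_{/\opshf}$ have the same maps, and both compose them by substitution.

Now apply Theorem~\ref{thm main}.
As $\varphi_0$ preserves signs, the positive and negative parts of \ref{N4} are the two displayed equations.
\end{proof}

\section{Segal presheaves}\label{sec segal}

Let $\DD$ be $\gcat$ or $\egcat$, and let $f\colon\DD_{/\opshf}\to\DD$ be the forgetful functor.
We regard an embedding $k$ as the graphical map that agrees with $k$ on arcs and sends $u$ to $\iota_{k(u)}$.

\begin{definition}
A presheaf $M$ on $\DD$ is \mydef{Segal} if, for every $G$, the canonical map
\[
M_G\longrightarrow\lim_{k\colon K\to G}M_K
\]
is a bijection.
The limit is indexed by the embeddings $k$ whose domain is an edge or a star, and the embeddings between them over $G$.
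Segal presheaves on $\DD_{/\opshf}$ are defined in the same way, using directed graphs and orientation-preserving embeddings.
\end{definition}

\begin{theorem}\label{thm segal}
The restriction $f^*$ and the left Kan extension $f_!$ preserve Segal presheaves.
\end{theorem}

\begin{proof}
Orientations pull back uniquely, so the limits for $(G,x)$ and for $G$ have the same indexing category.
The Segal map of $f^*M$ at $(G,x)$ is therefore that of $M$ at $G$, which settles the case of $f^*$.

Let $Z$ be a Segal presheaf on $\DD_{/\opshf}$.
As $f$ is the projection from a category of elements, we have $(f_!Z)_G=\coprod_{x\in\opshf_G}Z_{(G,x)}$.
An element of $\lim_k(f_!Z)_K$ is thus a compatible family of pairs $(y^k,z^k)$, with $y^k\in\opshf_K$ and $z^k\in Z_{(K,y^k)}$.

Fix an arc $\sharp$ of $\exedge$.
For an arc $a$ of any graph, let $\kappa_a$ be the embedding of $\exedge$ sending $\sharp$ to $a$.
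Define $x(a)=y^{\kappa_a}(\sharp)$ for $a\in A_G$.
Since $k\kappa_b=\kappa_{k(b)}$, compatibility gives $y^k(b)=x(k(b))$ for every $k$ and every $b\in A_K$.
Taking $k=\kappa_a$ shows that $x$ is an orientation, and it is the only one with $y^k=k^*x$ for all $k$.
The $z^k$ now form a compatible family for $Z$ at $(G,x)$, so they come from a unique $z\in Z_{(G,x)}$.
Hence $(x,z)$ is the unique preimage of the given family, and $f_!Z$ is Segal.
\end{proof}

\end{document}
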